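\documentclass[11pt]{llncs}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\rc}{\mathit{range\_count}}
\newcommand{\rqq}{\mathit{range\_quantile}}
\newcommand{\rnv}{\mathit{range\_next\_value}}
\newcommand{\Top}{\mathit{Top}}
\newcommand{\Buf}{\mathit{Buf}}
\newcommand{\Up}{\mathit{Up}}
\newcommand{\Down}{\mathit{Down}}

\begin{document}

\title{Faster Updates on Wavelet Trees \\ and Applications to Dynamic Range Searching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Wavelet trees answer \emph{range next value} and \emph{range quantile} queries on static sequences. We consider these queries on a set of $n$ points subject to insertions and deletions. We solve range next value queries, and hence planar orthogonal range emptiness, in optimal time $O(\log n/\log\log n)$ with amortized update time $O(\log^{1/2+\epsilon} n)$. The best previous update time we know of, even for emptiness, is $O(\log^{2/3+o(1)} n)$. We also solve range quantile and range counting queries in linear space and time $O((\log n/\log\log n)^2)$, reducing the update time from $O((\log n/\log\log n)^2)$ to $O(\log^{1+\epsilon} n)$. Both structures are deterministic. They rest on the fact that two wavelet trees can be merged in less time than it takes to build one. We give applications to adaptive intersection and to dynamic inverted lists.
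\end{abstract}

\section{Introduction}

The \emph{wavelet tree} \cite{GGV03} represents a sequence $S[1,n]$ by distributing its symbols down a tree built on the alphabet. Gagie, Navarro and Puglisi \cite{GNP10} showed that it solves several basic range problems, and applied these to Information Retrieval. Viewing $S$ as the set $P$ of points $(i,S[i])$, the problems are:
\begin{eqnarray*}
\rnv(x_1,x_2,y) &~=~& \textrm{lowest point of } P \textrm{ in } [x_1,x_2]\times[y,\infty),\\
\rqq(x_1,x_2,\rho) &~=~& \rho\textrm{th lowest point of } P \textrm{ with abscissa in } [x_1,x_2],\\
\rc(x_1,x_2,y_1,y_2) &~=~& \textrm{number of points of } P \textrm{ in } [x_1,x_2]\times[y_1,y_2].
\end{eqnarray*}
One query of the first kind decides whether a rectangle is empty, the most basic question of orthogonal range searching.

In this paper $P$ is an arbitrary set of points that changes by insertions and deletions. Replacing a symbol of a sequence, for instance, takes two updates. We work on a word RAM with words of $\Omega(\log n)$ bits, and coordinates are integers that fit in a word. The table compares our bounds with the best earlier ones known to us. Query times are worst-case, update times are amortized, and $\epsilon>0$ is any constant.

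\begin{center}
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
\hline
Problem & Query time & Previous update time & New update time\\
\hline
emptiness & $O(\log n/\log\log n)$ & $O(\log^{2/3+o(1)}n)$ \cite{CT17} & $O(\log^{1/2+\epsilon}n)$\\
next value & $O(\log n/\log\log n)$ & (includes emptiness) & $O(\log^{1/2+\epsilon}n)$\\
counting & $O((\log n/\log\log n)^2)$ & $O((\log n/\log\log n)^2)$ \cite{HM14} & $O(\log^{1+\epsilon}n)$\\
quantile & $O((\log n/\log\log n)^2)$ & $O((\log n/\log\log n)^2)$ \cite{BGJS11,HMN11} & $O(\log^{1+\epsilon}n)$\\
\hline
\end{tabular}
\end{center}

The query time in the first two rows is optimal whenever the update time and the word size are polylogarithmic \cite{AHR98}. The update exponent $1/2$ was previously known only for rectangles with an unbounded side \cite{CT17}. It is a natural limit, because the fastest known constructions of \emph{static} structures for these queries take time about $n\sqrt{\log n}$ \cite{BGKS15,MNV16,GHN20}. A smaller exponent would improve the exponent of those constructions too.

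The gain has a simple source. Structures with sublogarithmic update time reduce each update to about $(\log n)/k$ updates on sets of $2^{O(k)}$ points, where many points fit in one word. For four-sided queries on such a set, the known method stores a point at $k$ tree levels and moves its $O(k)$-bit name through $k$ buffers at each level. This costs $k^3/\log n$ word operations and limits $k$ to $\log^{1/3}n$. We instead keep $O(k)$ wavelet trees and merge them as they grow. A point takes part in about $k$ merges, and each merge touches only $O(k)$ bits of it \emph{over all levels together}. The cost drops to about $k^2/\log n$, so $k$ can approach $\sqrt{\log n}$.

Section~\ref{sec:wt} shows how to merge and reshape wavelet trees, and Section~\ref{sec:tools} collects standard dynamic tools. Section~\ref{sec:alg} proves the main theorems. Section~\ref{sec:inv} applies them to inverted lists, and Section~\ref{sec:concl} states what remains open.

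\section{Wavelet Trees}
\label{sec:wt}

We work in \emph{phases}. A phase begins by inserting the current $n$ points into an empty structure, and ends after $\lceil n/2\rceil$ further updates. It thus has at most $N=\Theta(n)$ updates, and we may assume that $N$ exceeds any given constant. A point is \emph{live} until it is deleted. Ties between coordinates are broken by insertion time. Throughout,
\[
L=\lceil\log N\rceil,\qquad b=\lceil L^{\gamma}\rceil \textrm{ with } \gamma=\min(\epsilon/4,1/20),\qquad t=\lfloor L/b\rfloor,\qquad g=L^4,\qquad q=\lceil\sqrt L\,\rceil .
\]
Any fixed polynomial-time function from $o(L)$ bits to $O(L)$ bits can be tabulated in $o(N)$ time at the start of the phase. It then costs one \emph{lookup}.

Let $T$ be an ordered tree of degree $O(b)$ and height at most $h\le L$, with all leaves at the same depth. A \emph{record} consists of a key, a leaf of $T$, and a sign $\pm1$. A \emph{piece} is a set of records sorted by key, with ties broken by age. It is stored as an array of keys and a multiary wavelet tree \cite{FMMN07} of shape $T$, as follows.

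The \emph{segment} of a node $u$ lists, in order, the records whose leaves descend from $u$. If $u$ is internal, each record is represented there only by its sign and its \emph{digit}, the index of the child of $u$ that leads to its leaf. The segments of each depth are concatenated from left to right into a packed array, called a \emph{level}. Empty segments take no space, and $t$ consecutive entries take $o(L)$ bits.

\begin{lemma}\label{lem:piece}
A piece of $r$ records can be stored in $O(h+rh\log b/L)$ words, besides its keys, with the following properties.
\begin{enumerate}
\item[(a)] Given the limits of a prefix of a segment and a digit $c$, we obtain in $O(1)$ time the number of entries of the prefix with digit at most $c$, and the sum of their signs.
\item[(b)] Two pieces with $r$ records in total are merged in time $O(bh(1+r/t))$, given the bitmap that says how their keys interleave.
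\item[(c)] Suppose a node $u$ of $T$ is split into two adjacent siblings, and the segment of its parent $v$ has $r_v$ records. Then the piece is repaired in time $O(bL+br_v/t)$. If $u$ is a leaf, we must be given the bitmap that says to which half each record of its segment goes.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cut each level into blocks of $t$ entries and superblocks of $tL^2$ entries. At each boundary other than the start of the level, consider the segment that contains the preceding entry. At a superblock boundary we store both quantities for every $c$, measured from the start of that segment. At a block boundary we measure them from the later of the segment start and the last superblock boundary, which takes $O(b\log L)$ bits. A query adds at most one sample of each kind and one lookup. These counts map a segment, and any interval in it, to any child in $O(1)$ time.

For later use, a superblock boundary with sign sums $s_c$ also stores a \emph{window} for each $0\le e\le L$. This is the packed vector $(\lfloor s_c/2^e\rfloor \bmod 2^{q+2})_c$, of $O(bq)=o(L)$ bits. All the samples fit in the stated space. Computing them takes $O(b)$ time per block and $O(bL)$ time per superblock boundary.

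(b) We proceed from the root down. On reaching a level we hold a bitmap $I$ that tells which piece supplies each entry of the merged level, and a bitmap of its segment boundaries. We interleave the two old levels according to $I$, at $t$ entries per lookup. Then we attach to each entry its bit of $I$ and sort a copy of each segment stably by digit. This puts the records in the order of the next level, so it yields both bitmaps for that level.

The sorting is the packed step of fast wavelet tree construction \cite{CP10,BGKS15,MNV16}. Consecutive whole segments of total length at most $t$ are sorted together by one lookup. A longer segment is scanned once per digit, at $t$ entries per lookup. Hence a level and its samples cost $O(b(1+r/t))$.

(c) We find the segments of $v$ and $u$ by descending from the root. If $u$ is internal, its digits tell to which half each record goes. We partition its segment stably into the two halves and renumber the digits of the second half. Now let $c$ be the digit of $u$ in $v$. In the segment of $v$ we increment the digits larger than $c$, and those occurrences of $c$ that go to the second half. All this takes $O(1)$ lookups per $t$ entries.

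No other entry moves or changes. Since samples are relative to their own segment, only the samples of these segments must be recomputed.
\qed
\end{proof}

\section{Dynamic Data Structure Concepts}
\label{sec:tools}

\subsection{Searching and Labeling}

We use four published results. All are deterministic and need linear space.

\begin{description}
\item[Predecessors \cite{AT07}.] A set of $O(N)$ integers of $O(1)$ words supports updates and predecessor and successor searches in $O(\sqrt L)$ time.
\item[Subset search \cite{Mor06}.] Consider an ordered list and a family of subsets of it, of total size $N^{O(1)}$. In $O(\log^2L)$ amortized time we can insert a list element next to a given one, or add or remove a given element in a subset. In $O(\log^2L)$ time we can find the predecessor or successor of a given list element in any subset.\footnote{This is the colored predecessor problem. An element that lies in several subsets is represented by adjacent copies.}
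\item[Tiny sets \cite{Cha88}.] Range counting and updates on $m$ points take $O(\log^2m)$ time, accessing coordinates only by comparisons. For $m=L^{O(1)}$, binary search then solves all three of our queries in $O(\log^3L)$ time. We call this a \emph{tiny structure}.
\item[List labeling.] A list built by at most $M$ insertions can be kept labeled with increasing integers. The amortized number of relabelings, and the time, is $O(\log M)$ per insertion for labels up to $M^{O(1)}$ \cite{BCDFZ02}, and $O(\log^2M)$ for labels up to $O(M)$ \cite{IKR81}.
\end{description}

For Section~\ref{sec:rnv} we keep all the points inserted during the phase in an \emph{$x$-list} and a \emph{$y$-list}, sorted by the respective coordinate. The arguments of an operation are located in these lists once, in $O(\sqrt L)$ time. From then on they can be used in subset searches.

\subsection{Balanced Trees and Buckets}

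Our trees are weight-balanced B-trees \cite{AV03} under at most $m$ leaf insertions and no deletions. Fix $W_0=1$ and integers $W_{j+1}\ge4W_j$. The \emph{weight} of a node is its number of leaves. The tree starts as a path whose root has the least height $j\ge1$ with $W_j\ge m$. A node of height $j\ge1$ is split when its weight reaches $2W_j$, lower nodes first.

\begin{lemma}\label{lem:wb}
There are $O(m/W_j)$ splits at height $j$, and nodes of height $j$ have $O(W_j/W_{j-1})$ children.
\end{lemma}
\begin{proof}
The children of a node being split weigh at most $W_j/2$, so both parts can be given weight at least $3W_j/4$. Thus, once there are two nodes of height $j$, all of them have at least this weight. Both claims follow.
\qed
\end{proof}

We also partition a point set into \emph{buckets}, which are intervals of the $x$-axis located by subset search. A bucket is \emph{closed} when it has received $2g$ points, counting deleted ones and those it was created with. Its interval is then cut at the median of those points, and its live points move to two new buckets. A new bucket starts with at most $g$ points. Hence $m$ updates create $O(1+m/g)$ buckets and cause $O(m)$ moves.

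\section{New Algorithms}
\label{sec:alg}

\subsection{Range Quantile}
\label{sec:rqq}

The obvious dynamic solution puts a dynamic bitmap at each level of a wavelet tree. An update then pays for a search at every level, about $\log^2n$ in total, as in Chazelle's counting structure \cite{Cha88}. Brodal et al.~\cite{BGJS11} reduced both quantile queries and updates to $O((\log n/\log\log n)^2)$. He, Munro and Nicholson \cite{HMN11} obtained those times in linear space, as He and Munro \cite{HM14} did for counting.

We avoid the searches by combining Lemma~\ref{lem:piece} with the logarithmic method of Bentley and Saxe \cite{BS80}.

\begin{theorem}\label{thm:rqq}
A dynamic set of $n$ points can be stored in $O(n)$ words so that range quantile and range counting queries take $O((\log n/\log\log n)^2)$ worst-case time, and updates take $O(\log^{1+\epsilon}n)$ amortized time.
\end{theorem}

\begin{proof}
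We describe the structure for at most $m$ updates and let $h=\lceil\log_bm\rceil+1$. Here $m=N$, so $h=O(L/\log L)$. A smaller $m$ will be used in Lemma~\ref{lem:small}.

\emph{Structure.} The points inserted so far, live or not, are divided by $y$-order into \emph{groups}. A group is halved when it reaches $2g$ points, and keeps its live points in a tiny structure. The groups are the leaves of a weight-balanced tree $T$ with $W_j=b^j$.

Inserting a point creates a record of sign $+1$, and deleting it creates one of sign $-1$. Both have the abscissa of the point as key and its group as leaf. If the number of records is $\sum_id_ib^i$ in base $b$, piece $i$ holds $d_ib^i$ records that are consecutive in time, with older records in higher pieces. There are at most $h$ pieces, all of shape $T$. Each has a predecessor structure on every $L$th key. By Lemma~\ref{lem:piece} the space is $O(N)$.

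\emph{Updates.} A new record is merged into piece $0$. When piece $i$ reaches $b^{i+1}$ records, it is merged into piece $i+1$. A merge into piece $i$ involves at most $b^{i+1}$ records and occurs once per $b^i$ updates. So, amortized per update, there are $O(1)$ merges, of total length $O(bh)$. Merging the keys and rebuilding their predecessor structures costs $O(bh)$. By Lemma~\ref{lem:piece}(b), merging the wavelet trees costs
\begin{equation}\label{eq:merge}
O(bh+b^2h^2/t)=O(bh+b^3h^2/L),
\end{equation}
where the first term is the fixed overhead of a merge.

When a group or an internal node is split, we apply Lemma~\ref{lem:piece}(c) to every piece. For a group, we get the required bitmaps by sorting its $O(g)$ records by piece, key and age, and we rebuild its tiny structures. The weights in $T$ change only at these moments. This adds $O(\log^2L)$ per update.

A split at height $j$ costs $O(hbL+b\cdot gb^{j+1}/t)$ over all pieces, and there are $O(m/(gb^j))$ of them. Summing over $j$ gives $O(1+b^3h/L)$ per update. The update time is therefore $O(b^3L)=O(L^{1+\epsilon})$.

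\emph{Queries.} We locate $[x_1,x_2]$ in each piece in $O(\sqrt L)$ time, and descend $T$ while mapping the resulting intervals. At a node $u$, let $F(c)$ be the sum, over all these intervals, of the signs of the entries with digit at most $c$. The two records of a deleted point cancel. So $F(c)$ is the number of live points in the $x$-range below the first $c$ children of $u$. One value of $F$, or one step down, takes $O(h)$ time. To count the points below a given ordinate, we walk to its group, add one value of $F$ per node, and finish in the tiny structure. The total is $O(h^2)$.

For a quantile query we need, at each node, the least $c^*$ with $F(c^*)\ge\rho$. We then subtract $F(c^*-1)$ from $\rho$ and descend to child $c^*$, finishing again in a tiny structure. A binary search at every node would cost $O(h^2\log b)$ overall. We remove the factor $\log b$ by working on leading bits, an idea of Brodal et al.~\cite{BGJS11}.

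Let $R$ be the value of $F$ at the last child, and put
\[
e=\max(0,\lceil\log(R+1)\rceil-q),\qquad \Delta=(2h+1)(2^e-1).
\]
Each $F(c)$ is a signed sum of at most $2h$ superblock samples, plus a remainder of $O(\log L)$ bits. Let $G(c)$ be the same sum with each sample, and the remainder, divided by $2^e$ and rounded down. Then $|2^eG(c)-F(c)|\le\Delta$. Hence $-2h-1\le G(c)\le2^q+2h+1$, and $G(c)$ is determined by its residue modulo $2^{q+2}$. The windows and the block samples thus give the whole packed vector $G$ in $O(h)$ lookups.

Let $c_1$ be the first $c$ with $2^eG(c)\ge\rho-\Delta$. Let $c_2$ be the first $c$ with $2^eG(c)\ge\rho+\Delta$, or the last child if there is none. Both are found by lookups, and $c_1\le c^*\le c_2$. Computing $F(c_1)$ and $F(c_2-1)$ settles the cases $c^*=c_1$ and $c^*=c_2$.

Otherwise $c_1<c^*<c_2$, which forces $e>0$, and we use binary search. In this case the next value of $R$ is
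\[
F(c^*)-F(c^*-1)\le F(c_2-1)-F(c_1)<4\Delta=O(hR/2^q).
\]
As $R$ never increases, this happens $O(\sqrt L)$ times. The query takes $O(h^2+\sqrt L\,h\log b)=O((L/\log L)^2)$ time.
\qed
\end{proof}

\subsection{Range Next Value}
\label{sec:rnv}

A counting query followed by a quantile query finds the next value, but much better bounds are possible. For emptiness and reporting, dynamic fractional cascading gives query and update times $O(\log n\log\log n)$ \cite{MN90}. Mortensen \cite{Mor06} reached the optimal query time with updates in $O(\log^{7/8+\epsilon}n)$, and Wilkinson \cite{Wil14} gave faster updates for two- and three-sided ranges. Chan and Tsakalidis \cite{CT17} obtained $O(\log^{1/2+\epsilon}n)$ for three-sided ranges and $O(\log^{2/3+o(1)}n)$ for general rectangles. We close this gap for emptiness, and also find the next value.

\begin{theorem}\label{thm:rnv}
A dynamic set of $n$ points can be stored in $O(n\log^{1/2+\epsilon}n)$ words so that range next value and range emptiness queries take $O(\log n/\log\log n)$ worst-case time, and updates take $O(\log^{1/2+\epsilon}n)$ amortized time.
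\end{theorem}

The new ingredient is Lemma~\ref{lem:small}. The rest adapts the framework of \cite{Mor06,Wil14,CT17}: a packed priority search tree, a van Emde Boas style reduction to small sets, and a tree of large degree whose lookup tables are rebuilt when nodes split. We prove these parts in the form we need.

In the three lemmas, $k$ is an integer with $L^{1/8}\le k\le\sqrt L/b^2$. A \emph{small set} is a dynamic subset of $P$ with at most $2^{O(k)}$ points. We rebuild the structure of a small set whenever the number of updates since the last rebuilding exceeds the size it had then. We may therefore assume that it undergoes at most $m=2^{O(k)}$ updates, with $m$ known in advance.

\begin{lemma}\label{lem:small}
A small set supports range next value queries in $O(L/b)$ time, and updates in $O(\log^2L)$ amortized time.
\end{lemma}

\begin{proof}
Divide the set into buckets, each with a tiny structure. Maintain increasing $O(k)$-bit labels on the buckets. A closed bucket stays in the labeled list, and its two replacements are inserted next to it.

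We store the points in the structure of Theorem~\ref{thm:rqq}, using as abscissa the label of their bucket. A point that moves to a new bucket is deleted, and a fresh copy is inserted. The copy gets its own element of the $y$-list, next to the earlier copies. There are still $O(m)$ updates, each bucket has $O(g)$ records, and $h=O(k/\log b)$. Groups are located by subset search and refer to buckets through pointers. The terms $b^3h^2/L$ in the update cost are now $O(1)$. We make three changes to deal with the other costs.

\emph{Keys are packed.} We drop the predecessor structures and merge the key arrays at $\Theta(t/k)$ keys per lookup. Apart from a constant per merge, this costs $O(bhk/t)=O(1)$ per update.

\emph{Records enter in batches of $bk$.} The merging schedule counts batches instead of records. The overhead $O(bh)$ in (\ref{eq:merge}) is then paid once per batch, which is $O(1)$ per update.

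To turn a batch into a piece, let each group store the $O(k)$-bit string of digits on its path from the root. After a split we recompute these strings for all the groups below the parent, at amortized cost $O(bh^2/g)$ per update. We sort the batch by key and concatenate its signs and path strings. This takes $O(bk^2)=o(L)$ bits, so each level is produced by $O(1)$ lookups. The piece is built in $O(bk\log L)$ time.

\emph{Labels are overwritten in place.} Relabeling preserves the order of the records, so it does not affect the wavelet trees. The records of a bucket form one run in the key array of each piece. We first find all the affected runs by binary search and then overwrite them, in time $O(k^2+gk/t)$ per relabeled bucket. There are $O(k/g)$ relabelings per update, so the amortized cost is $O(k^3/g+k^2/t)=O(1)$.

The update time is now dominated by subset searches and tiny structures, and is $O(\log^2L)$.

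A query range consists of at most two partial buckets, which their tiny structures handle, and an interval of labels. For the interval, we make the incomplete batch into a temporary piece, count the points below $y$, and ask for the next quantile. Plain binary search suffices, both on the keys and on the children. The time is $O(bk\log L+hk+h^2\log b+\log^3L)=O(L/b)$. We return the lowest of the three candidates.
\qed
\end{proof}

The next two lemmas concern \emph{colored} points. There are $O(2^k)$ totally ordered colors, with $O(k)$-bit names. We assume \emph{color tables}, which evaluate in constant time the functions of $O(bk^2)$ bits that we need, including those that compare colors by name. These tables are paid for in the proof of Theorem~\ref{thm:rnv}.

\begin{lemma}\label{lem:min}
In a small colored set, the minimum and the maximum color in an $x$-range can be found in $O(k/\log b+\log^2L)$ time, with updates in $O(\log^2L)$ amortized time.
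\end{lemma}

\begin{proof}
We treat the minimum; the maximum is symmetric. Divide the set into buckets, each with a balanced search tree that stores subtree minima. Label the buckets with integers up to $M=O(1+m/g)$. Let $A[i]$ be the minimum color in the bucket with label $i$, if there is one. A query reduces to two buckets and a range of $A$. An update causes $O(1+k^2/g)=O(1)$ changes to $A$, amortized. It remains to maintain $A$, for which we use a buffered heap in the style of \cite{KS96,Bro16}.

An \emph{item} is a pair $(A[i],i)$, and items are ordered lexicographically. A change to $A$ deletes one item and inserts another. Take a complete $b$-ary tree on the positions, of height $h=O(k/\log b)$, and put $B=bk$. Each node $u$ has a threshold $\theta(u)$, initially $\infty$, and two packed sets of items, $\Top(u)$ and $\Buf(u)$. It also stores the packed vector of the minima of the $\Top$ sets of its children. Each item is in exactly one set, on the path to its position. We keep these invariants:
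\begin{enumerate}
\item[(i)] Thresholds do not decrease from parent to child. The items of $\Top(u)$ are at most $\theta(u)$, and all other items stored at or below $u$ exceed $\theta(u)$.
\item[(ii)] $|\Buf(u)|<B$ and $|\Top(u)|\le3B$. If $\theta(u)<\infty$, then $|\Top(u)|\ge B$.
\end{enumerate}

\emph{Queries.} By the invariants, the smallest item stored at or below $u$ is in $\Top(u)$. We walk the two boundary paths of the range. At each node, $O(1)$ lookups give the smallest of its own items in the range, and the smallest item under the children that the range covers. The time is $O(h)$.

\emph{Insertions.} An item \emph{arrives} at $u$ by joining $\Top(u)$ if it is at most $\theta(u)$, and $\Buf(u)$ otherwise. A new item arrives at the root. We restore (ii) from the top down with two operations.
\begin{itemize}
\item \emph{Flush}, if $|\Buf(u)|\ge B$: all the items of $\Buf(u)$ arrive at the proper children.
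\item \emph{Spill}, if $|\Top(u)|>3B$: keep the $2B$ smallest items, lower $\theta(u)$ to the largest of these, and move the rest to the $\Top$ sets of the children.
\end{itemize}
Both preserve (i). Each moves some number $r\ge B$ of items in $O(br/B)$ lookups.

\emph{Deletions.} If the item is in a $\Top$ set, then by (i) it is at the highest node of its path whose threshold is at least the item. To find items in buffers, we record their insertion times in a plain array and give each node a stamp $\tau(u)$, initially $0$. A flush of $u$ copies the stamp of its parent, or the current time at the root. Stamps do not increase from parent to child. By induction on the flushes, an item of $\Buf(u)$ was inserted after time $\tau(u)$, and no later than the stamp of the parent of $u$. So two binary searches on the path locate the item in $O(\log k)$ time.

We remove the item and restore (ii) from the top down with a third operation.
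\begin{itemize}
\item \emph{Refill}, if $\theta(u)<\infty$ and $|\Top(u)|<B$: move to $\Top(u)$ the $B$ smallest items in the $\Top$ sets of the children, and raise $\theta(u)$ to the largest of them. If there are fewer than $B$, move them all and set $\theta(u)=\infty$. Then move to $\Top(u)$ the items of $\Buf(u)$ that are at most $\theta(u)$.
\end{itemize}
A child with a finite threshold offers at least $B$ items, so the new $\theta(u)$ is at most the threshold of every child. Thus (i) is preserved, and $u$ satisfies (ii) again. A refill takes $O(b)$ lookups.

\emph{Amortization.} Let $\phi(u)=\max(0,2B-|\Top(u)|)$ if $\theta(u)<\infty$, and $\phi(u)=0$ otherwise. A refill of $u$ lowers $\phi(u)$ by at least $B$. The value grows only when an item is deleted from $\Top(u)$ or taken by a refill of the parent, and then by at most one per item. By induction on the depth, $B$ times the number of refills at depth $j$ is at most the number of deletions at depths up to $j$.

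Hence $U$ updates cause at most $U/B$ refills per depth. Between two consecutive depths at most $U$ items move up, and so at most $2U$ move down. All repairs together take $O(hbU/B)=O(U)$ time.
\qed
\end{proof}

\begin{lemma}\label{lem:node}
Any colored subset of $P$ can be maintained in $O(b\log^2L)$ amortized time per update, after $L^{O(1)}$ initialization time, with the following queries on an $x$-range.
\begin{enumerate}
\item[(a)] The minimum and maximum colors are found in $O(k/\log b+\log^3L)$ time.
\item[(b)] If the colors correspond, in order, to disjoint $y$-intervals, the least color larger than a given one is found in $O(L/b)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=2^k$. The points ever inserted, together with a dummy at $-\infty$, are the leaves of a B-tree in $x$-order. It starts as a path with its leaf at depth $L$. A node is halved when it has $2s$ children, so the root never splits. The nodes of each depth partition the $x$-axis into intervals, whose left ends we keep as a subset of the $x$-list. Thus we find the node of a given depth that contains a given abscissa in $O(\log^2L)$ time, and lowest common ancestors in $O(\log^3L)$ time. The live points of each color form another subset.

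Let $D=\lceil\log_b(L+1)\rceil=O(1)$. For $0\le d<L$ define
\begin{align*}
\Down(d)&=\{\,b^i\lfloor d/b^i\rfloor : 0\le i\le D\,\},\\
\Up(d)&=\{\,f<L : b^i \textrm{ divides } f \textrm{ and } d\le f<d+b^{i+1}, \textrm{ for some } 0\le i\le D\,\}.
\end{align*}
These sets have $O(1)$ and $O(b)$ elements, respectively, and $d\in\Up(d)$.

We claim that $\Up(d')$ meets $\Down(d)$ whenever $d'\le d$. Take the largest $i\le D$ with $f=b^i\lfloor d/b^i\rfloor\ge d'$. If $i=D$, then $f=d'=0$. Otherwise $f<b^{i+1}\lfloor d/b^{i+1}\rfloor+b^{i+1}<d'+b^{i+1}$. In both cases $f\in\Up(d')$.

For a live point $p$, let $d^-(p)$ and $d^+(p)$ be the depths of its lowest common ancestors with the previous and the next live point of its color. The value is $0$ if there is no such point. For an internal node $u$ define
\[
E(u)=\{\,p \textrm{ live below } u : \mathrm{depth}(u)\in\Up(d^-(p))\cup\Up(d^+(p))\,\}.
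\]
A point of $E(u)$ is the first or the last of its color within its child of $u$, so $|E(u)|=O(s^2)$. We store $E(u)$ in the structures of Lemmas~\ref{lem:small} and~\ref{lem:min}.

\emph{Queries.} Let $u$ be the deepest node whose interval contains both $x_1$ and $x_2$, and let $d$ be its depth. If $u$ is a leaf, we inspect its point. Otherwise, suppose color $c$ occurs in the range, below a child $z$ of $u$.

The interval of $z$ misses $x_1$ or $x_2$. Suppose it misses $x_2$; the other case is symmetric. Then the last live point $p$ of color $c$ below $z$ is in the range, and $d^+(p)\le d$. By the claim, $p\in E(u')$ for an ancestor $u'$ of $u$, possibly $u$ itself, whose depth is in $\Down(d)$.

These $O(1)$ sets $E(u')$ therefore show exactly the colors present in the range. For (a) we query them by Lemma~\ref{lem:min}. For (b) we query them by Lemma~\ref{lem:small}, with the lower end of the $y$-interval of the next color, and report the color of the lowest answer.

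\emph{Updates.} Inserting or deleting $p$ affects the values $d^\pm$ only of $p$ and of its two neighbors of the same color. This causes $O(b)$ updates to the sets $E$.

When a node $u$ splits, the values $d^\pm$ change only for consecutive points of one color that the split separates. Their lowest common ancestor was $u$, so they are in $E(u)$. It suffices to remove the points of $E(u)$ from all their sets, recompute their values, and insert them again. At height $1$ we have $|E(u)|=O(s)$, with $O(1/s)$ splits per insertion. At all greater heights together there are $O(1/s^2)$ splits per insertion. So the splits add $O(1)$ amortized point updates, and each point update costs $O(b\log^2L+\log^3L)=O(b\log^2L)$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:rnv}]
The points inserted during the phase are the leaves of a weight-balanced tree in $y$-order. We take $W_j=2^{\ell_j}$, where $\ell_0=0$, $\ell_{j+1}=\ell_j+k_j$, and
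\[
k_j=2 \quad\textrm{if } \ell_j<\sqrt L,\qquad\qquad k_j=\lfloor\sqrt{\ell_j}/b^2\rfloor \quad\textrm{otherwise}.
\]
In the second case, going from $\ell$ to $2\ell$ takes $O(b^2\sqrt\ell)$ steps. So the height is $H=O(b^2\sqrt L)$, and $\sum_{j<H}k_j=O(L)$.

A node $v$ of height $j+1$ has $O(2^{k_j})$ children. It colors each live point below it by the child that contains the point. If $\ell_j<\sqrt L$, we keep each color as a subset of the $x$-list, and answer the queries of Lemma~\ref{lem:node} with $O(1)$ subset searches. Otherwise $L^{1/8}\le k_j\le\sqrt L/b^2$, and we use Lemma~\ref{lem:node} with $k=k_j$. In that case the children of $v$ are named in order of creation, and $v$ has its own color tables. Since $bk_j^2\le\ell_j/b^3$, these are built in $2^{o(\ell_j)}=O(W_j)$ time.

\emph{Queries.} Find the first leaf with ordinate at least $y$. If its point is live and in $[x_1,x_2]$, it is the answer. Otherwise we climb until we reach a node $v$ whose maximum color in $[x_1,x_2]$ exceeds the child we came from. If there is no such node, there is no answer. At $v$, one query of type (b) gives the first later child with a point in the range. From that child we descend to a leaf, always following the minimum color in the range.

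We make at most two queries of type (a) per height, and one of type (b) in all. The time is
\[
O\Big(\sum_{j<H}\big(k_j/\log b+\log^3L\big)+L/b\Big)=O(L/\log L).
\]

\emph{Updates.} An update is applied at the $H$ ancestors of its leaf. When a node of height $j$ splits, we build the structures of both halves from scratch. At the parent we name a new color, rebuild the color tables, and recolor the points of the second half. The order of the existing colors does not change, so everything stored at the parent remains valid.

A split thus costs $O(W_jb\log^2L)$, and there are $O(N/W_j)$ of them by Lemma~\ref{lem:wb}. Setting up the initial path takes $o(N)$ time. The amortized update time is
\[
O(Hb\log^2L)=O(b^3\sqrt L\log^2L)=O(L^{1/2+\epsilon}).
\]
The space is bounded by the time spent in the phase.
\qed
\end{proof}

\subsection{Range Intersection}
\label{sec:int}

Given $r$ ranges of abscissas, we want the ordinates that occur in all of them. The \emph{alternation} $\alpha$ of Barbay and Kenyon \cite{BK02} measures the difficulty of an instance. It is the least number of intervals in a partition of the $y$-axis where each interval is either a single common value or is avoided by one of the ranges. On a static sequence with $u$ distinct values, wavelet trees take $O(\alpha r\log(u/\alpha))$ time \cite{GNP10}. The usual reduction to next value queries gives a dynamic version.

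\begin{corollary}\label{cor:int}
The structure of Theorem~\ref{thm:rnv} intersects $r$ ranges in $O(\alpha r\log n/\log\log n)$ time.
\end{corollary}
\begin{proof}
Keep a candidate $y$, initially the smallest possible value. In each round, ask for the next value from $y$ in every range, and stop if some range has none. If all the answers equal $y$, output it and increment it. Otherwise set $y$ to the largest answer. Each round moves $y$ out of its interval of an optimal partition, so there are $O(\alpha)$ rounds.
\qed
\end{proof}

\section{Inverted Lists}
\label{sec:inv}

Gagie et al.~\cite{GNP10} concatenate weight-sorted inverted lists and use a wavelet tree to read them in document order. Our theorems make this representation dynamic. An occurrence of term $a$ in document $d$ with weight $f$ becomes the point with abscissa $(a,f)$, ordered lexicographically, and ordinate $d$.

A range of abscissas can then stand for the list of one term, for the part of it above a weight threshold, or for the union of the lists of consecutive terms, as needed for stemming. With $n$ postings, Theorem~\ref{thm:rnv} finds the next document of any such list in $O(\log n/\log\log n)$ time. Corollary~\ref{cor:int} answers conjunctive queries over such lists. Starting and stopping the candidate at given values restricts a query to an interval of documents. Adding, removing or reweighting a posting takes $O(\log^{1/2+\epsilon}n)$ amortized time.

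Theorem~\ref{thm:rqq} gives a linear-space alternative with $O(\log^{1+\epsilon}n)$ update time. It also returns the $\rho$th posting of a list in document order, and counts the postings of a list within an interval of documents.

\section{Conclusions}
\label{sec:concl}

Merging wavelet trees moves a point through all the levels for the price of reading its bits. This lowers the update exponent of dynamic range quantile and counting from $2$ to $1+\epsilon$. It lowers that of dynamic planar range emptiness from $2/3$ to $1/2+\epsilon$, and range next value queries come at the same cost. In neither case does the query time increase.

Three questions remain open. First, Theorem~\ref{thm:rnv} lists the points of a rectangle in sorted order at $O(\log n/\log\log n)$ time each, whereas Chan and Tsakalidis \cite{CT17} spend constant time per point. Their structure is still preferable for large outputs, and we do not know how to combine constant time per point with our update time. Second, Theorem~\ref{thm:rnv} uses superlinear space. Third, our update bounds are amortized.

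\end{document}
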